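\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark*}{Remark}

\newcommand{\bb}{\mathbf b}
\newcommand{\f}{\mathbf f}

\begin{document}

\title{Abelian powers in paper-folding words: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Holub's theorem, that every paper-folding word contains abelian powers of every exponent, from a single identity for sums of prefixes.
\end{abstract}

\maketitle

\section{Introduction}
Which abelian powers an infinite word can avoid has been investigated since Erd\H{o}s \cite{erdos} asked about abelian squares. Two letters are enough to avoid abelian fourth powers (\cite{dekking}). On the other hand, a word of bounded abelian complexity contains abelian powers of every exponent (\cite{rsz}).

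The latter result does not apply to paper-folding words, whose abelian complexity is unbounded (see \cite{fps}). Holub \cite{holub} proved that they nevertheless all contain arbitrarily large abelian powers, which settled a question of Silva and Currie. His proof goes through five lemmas. It counts letters by means of floor functions and correction terms, adds vectors of these corrections using inequalities between residues, and locates a special factor of the form $w1w$ with a table of sixteen cases. The same framework was later applied to abelian antipowers in \cite{fps}.

In this paper, we prove the theorem with one short lemma and none of these computations. We work with sums of prefixes, so no correction terms arise, and the special factor turns out to be unnecessary. From \cite{holub} we keep the sorting of positions by their order, and the idea of placing shifted copies of one progression at distant binary scales selected by the pigeonhole principle. The combination of such copies with a telescoping sum was used by Spiegelhofer and Stoll \cite{ss} for the binary sum of digits. Our proof relies on no result from the literature.

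\section{Preliminaries}
Our notation is that of \cite{holub}; for background see \cite{as}. Fix an arbitrary \emph{sequence of instructions} $\bb=b_0b_1b_2\cdots$ over $\{1,-1\}$. Each position $i\geq 1$ has a unique expression $i=2^k(2j+1)$ with $k,j\geq 0$, and we call $k$ its \emph{order}. The \emph{paper-folding word} $\f=f_1f_2f_3\cdots$ is given by
\[
f_{2^k(2j+1)}=(-1)^jb_k.
\]
Thus the letters at positions of any one order alternate in sign.

An \emph{abelian $m$-power} is a concatenation of $m$ nonempty words, called \emph{blocks}, which are permutations of each other. We count $1$ among the powers of two.

Prefixes of $\f$ reappear periodically, as is well known.
\begin{fact}\label{period}
If $q$ is a power of two, $x\geq 0$ is even and $0<i<q$, then $f_{qx+i}=f_i$.
\end{fact}
Indeed, let $i=2^k(2j+1)$. As $2^k<q$, we have $qx=2^{k+2}t$ for an integer $t\geq 0$, and then $qx+i=2^k(2(j+2t)+1)$.

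\section{The problem}
Put
\[
S(n):=f_1+f_2+\cdots+f_n,\qquad S(0):=0.
\]
Two words over $\{1,-1\}$ with the same length and the same sum are permutations of each other. It is therefore enough to find, for each $m\geq 1$, an arithmetic progression of nonnegative integers $n_0<n_1<\cdots<n_m$ such that
\begin{align}\label{goal}
S(n_j)-S(n_{j-1})\quad\text{is the same for all $j=1,2,\dots,m$.}
\end{align}
The factor $f_{n_0+1}f_{n_0+2}\cdots f_{n_m}$ is then an abelian $m$-power.

Our progression will resemble the decimal progression $4321$, $5432$, $6543$, $7654$, in which each step discards one digit and brings in one new digit. We shall arrange that $S$ can be evaluated digit by digit. Only those two digits then contribute to \eqref{goal}, and Fact \ref{period} compares them.

\begin{remark*}
Each order contributes $0$ or $\pm1$ to $S(n)$, so $S$ takes only $O(\log N)$ values on $\{1,\dots,N\}$. Hence \eqref{goal} would also follow from the recent preprint \cite{openai}, which bounds the size of a subset of $\{1,\dots,N\}$ without $k$-term progressions by $C_kN\exp(-c_k(\log N)^{\varepsilon_k})$, with $C_k,c_k,\varepsilon_k>0$. That result is far deeper than the theorem at hand, and we do not use it.
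\end{remark*}

\section{Additivity}
The following lemma splits off the leading digit.
\begin{lemma}[Additivity of prefix sums]\label{add}
If $q$ is a power of two, $x\geq 0$ is even and $0\leq y<q$, then
\[
S(qx+y)=(f_q+f_{2q}+\cdots+f_{xq})+S(y).
\]
\end{lemma}
\begin{proof}
Fact \ref{period} gives $S(qx+y)=S(qx)+S(y)$. If $2^k<q$, then exactly $qx/2^{k+1}$ of the positions $1,2,\dots,qx$ have order $k$. This number is even and the corresponding letters alternate, so they cancel in $S(qx)$. The positions that remain are the multiples of $q$.
\end{proof}

\section{Proof of the main claim}
\begin{theorem}[Holub]\label{main}
Every paper-folding word contains an abelian $m$-power for every $m\geq 1$.
\end{theorem}
\begin{proof}
Fix a power of two $M>2m$. There are finitely many binary words of length $3M$, so there is an infinite set $Q$ of powers of two such that
\[
g_1g_2\cdots g_{3M}:=f_qf_{2q}\cdots f_{3Mq}
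\]
is the same word for all $q\in Q$. Put $G(x):=g_1+\cdots+g_x$ for $0\leq x\leq 3M$. For $q\in Q$ and $0<i<M$, Fact \ref{period} applied to the power of two $Mq$ yields $f_{2Mq+iq}=f_{iq}$, that is, $g_{2M+i}=g_i$. Therefore
\begin{align}\label{shift}
G(2M+x)-G(x)=G(2M)\qquad\text{for $0\leq x<M$.}
\end{align}

Pick $q_1,\dots,q_M\in Q$ with $q_p>3M(q_1+\cdots+q_{p-1})$ for each $p$, and let
\[
n_j:=\sum_{p=1}^{M}(2j+2p)\,q_p,\qquad j=0,1,\dots,m.
\]
This is an arithmetic progression with difference $2(q_1+\cdots+q_M)$. The digits $2j+2p$ are even and less than $3M$. In particular, the first $p-1$ summands of $n_j$ add up to some $y<q_p$. By Lemma \ref{add}, adding the $p$-th summand to $y$ changes the value of $S$ by $G(2j+2p)$. Hence
\[
S(n_j)=G(2j+2)+G(2j+4)+\cdots+G(2j+2M).
\]
For $1\leq j\leq m$, we cancel the common terms and use \eqref{shift} with $x=2j<M$:
\[
S(n_j)-S(n_{j-1})=G(2j+2M)-G(2j)=G(2M).
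\]
This does not depend on $j$, which proves \eqref{goal}.
\end{proof}

\begin{remark*}
The construction in \cite{holub} uses as many digits as there are blocks. It consequently needs a word repeated almost in full, which is the purpose of the factor $w1w$. With more than twice as many digits as blocks, the short repetition behind \eqref{shift} is enough, and this one is found in a prefix whatever the instructions are.
\end{remark*}

\section{Examples}
In this section, $\f$ is the \emph{regular} paper-folding word, for which all $b_k$ equal $1$. Then $f_{2i}=f_i$, so $Q$ may consist of all powers of two, $G$ agrees with $S$, and the identity of Lemma \ref{add} becomes
\begin{align}\label{regular}
S(qx+y)=S(x)+S(y).
\end{align}
This special case is familiar: $S(n)$ is known to be the number of runs in the binary expansion of $n$, whose additivity is discussed in \cite{kw}.

To obtain an abelian cube from Theorem \ref{main}, take $M=8$ and $q_p=32^{p-1}$. The values we need are
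\[
\begin{array}{c|ccccccccccc}
x&2&4&6&8&10&12&14&16&18&20&22\\ \hline
S(x)&2&2&2&2&4&2&2&2&4&4&4
\end{array}
\]
and they give
\[
\begin{array}{c|rrrrrrrr|c}
j&\multicolumn{8}{c|}{\text{digits of $n_j$ in base $32$}}&S(n_j)\\ \hline
0&16&14&12&10&8&6&4&2&18\\
1&18&16&14&12&10&8&6&4&20\\
2&20&18&16&14&12&10&8&6&22\\
3&22&20&18&16&14&12&10&8&24
\end{array}
\]
Each of the three blocks has the sum $S(16)=2$.

The block length in our proof, as in that of \cite{holub}, grows faster than exponentially in $m$. We finish by showing that in the regular word four digits suffice for every $m$, and that the block length can be $O(m^3)$. The additional ingredient is the relation $f_{3i}=-f_i$, which comes from $3(2j+1)=2(3j+1)+1$.

Let $q$ be the least power of four greater than $12m$, and let $a=(q-1)/3$. For $1\leq x\leq 2m$ we have $3x<q/2$, so Fact \ref{period}, applied to the power of two $q/2$, gives
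\[
f_{x+a}=-f_{q+3x-1}=-f_{3x-1},\qquad f_{x+2a}=-f_{2q+3x-2}=-f_{3x-2}.
\]
Together with $f_x=-f_{3x}$, this shows that
\[
T(x):=S(3x)+S(x)+S(x+2a)+S(x+a)
\]
satisfies $T(x)=T(x-1)$. For $0\leq j\leq m$, let now
\[
n_j:=6j\,q^3+2j\,q^2+(2j+2a)\,q+(2j+a).
\]
All four digits are less than $q$ and the three leading ones are even. Three applications of \eqref{regular} yield $S(n_j)=T(2j)=T(0)$. We have found an abelian $m$-power whose blocks have sum zero and length $2(3q^3+q^2+q+1)$, where $q\leq 48m$.

For $m=5$ we get $q=64$ and $a=21$, and every column of values in the following table adds up to $11$.
\[
\begin{array}{c|cccccc}
x&0&2&4&6&8&10\\ \hline
S(3x)&0&2&2&4&2&2\\
S(x)&0&2&2&2&2&4\\
S(x+42)&6&4&4&2&4&4\\
S(x+21)&5&3&3&3&3&1
\end{array}
\]
As $n_0=2709$, an abelian fifth power with blocks of length $1\,581\,186$ starts at position $2710$.

\end{document}
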